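\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{All genera of quotient curves of the GK curve}
\author{Claude}
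\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell>2$ be a prime power and $q=\ell^3$. We determine the genera of all curves that are Galois-covered by the $\F_{q^2}$-maximal GK curve, with no restriction on the characteristic or on the Galois group. We also prove that the largest genus of such a curve which is covered by the Hermitian curve over $\F_{q^2}$ is $(\frac12+o(1))q$.
\end{abstract}

\maketitle

\section{Introduction}

A projective, non-singular, geometrically irreducible curve of genus $g$ over $\F_{q^2}$ is maximal when it has $q^2+1+2gq$ rational points. Maximality passes to subcovers, and most of the known genera of maximal curves come from quotients by automorphism groups. For $q=\ell^3$, $\ell>2$, two curves with very large groups are available. One is the Hermitian curve $\cH_q$. The other is the GK curve $\cX$ of Giulietti and Korchm\'aros \cite{GK}, which is not covered by $\cH_q$. The group $\Aut(\cX)$ is an extension of $\PGU(3,\ell)$ by a central cyclic group $\Lambda$ of order $m=\ell^2-\ell+1$.

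Fanali and Giulietti \cite{FG} computed the genus of $\cX/L$ for several families of groups $L$, mostly direct products of a subgroup of $\SU(3,\ell)$ and a subgroup of $\Lambda$. Anbar, Bassa and Beelen \cite{ABB}, building on \cite{GSX,BMXY}, treated the groups fixing an $\F_{\ell^2}$-rational point. For even $\ell$ they left open which parameters occur. Beelen and Montanucci \cite{BM} treated the groups preserving a chord of $\cH_\ell$, completely so under congruence conditions on $\ell$. For $L\supseteq\Lambda$ one gets the quotients of $\cH_\ell$, whose genera were listed for $\ell\equiv1\pmod4$ by Montanucci and Zini \cite{MZ2}, after \cite{GSX,CKT,BMXY,DMZ,MZ1}. Ma and Wang \cite{MW} showed that the quotients of $\cX$ have only $q^{o(1)}$ different genera. In this paper the whole list is obtained.

\begin{theorem}\label{main}
Let $\ell>2$ be any prime power. The genera of the curves $\cX/L$, $L\le\Aut(\cX)$, are precisely the numbers
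\begin{equation}\label{genus}
g_L=1+\frac{e\bigl((\ell+1)(\ell^2-1)-\Theta\bigr)-(\ell^3+1)-\Delta}{2|G|},
\end{equation}
where $m=de$ is a factorization and $(|G|,\Delta,\Theta)$ is one of the triples in Theorems \ref{thA}, \ref{thB}, \ref{thC}, \ref{thD}, \ref{thE}. If $3\mid e$, only the triples marked as liftable are allowed.
\end{theorem}

The case $e=1$ gives the quotients of $\cH_\ell$. For $e>1$ the genus may depend on the way in which the image $G$ of $L$ in $\PGU(3,\ell)$ is lifted. This is dealt with in Section \ref{prelim}.

It is natural to ask which of the curves $\cX/L$ can already be obtained from $\cH_q$. Some that cannot were found in \cite{TTT,GQZ}. Ma and Wang \cite{MW} proved that $\cH_q$ does not cover $\cX/L$ if $\ell\ge5$, $\Lambda\not\le L$ and $3|G|\le\ell$. We determine the genus threshold asymptotically. Coverings are taken over the algebraic closure and need not be Galois.

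\begin{theorem}\label{cover}
{\rm(i)} If $\ell\ge107$, $\Lambda\not\le L$ and $\cH_\ell/G$ is not rational, then no non-singular plane curve covers $\cX/L$.

{\rm(ii)} There is an absolute constant $c$ such that the largest genus $g^*$ of a curve $\cX/L$ covered by $\cH_q$ satisfies
$$\tfrac12(q-\ell)\le g^*\le\tfrac12q+c\,q^{5/6}.$$
\end{theorem}

The curve $\cH_\ell/G$ is never rational for $|G|<\ell$, so (i) contains the criterion of Ma and Wang for $\ell\ge107$. We do not know whether the lower bound in (ii) is the exact value. Theorem \ref{cover} is proved in Section \ref{herm}. In Section \ref{five} the list for $\ell=5$ is written out.

\section{The GK curve and its automorphism group}\label{s2}

Write $\ell=p^h$. Let $\K$ be the algebraic closure of $\F_p$, and $\mu_n$ its group of $n$-th roots of unity. The curve $\cX\subset\PP^3$ has affine equations
$$y^\ell+y=x^{\ell+1},\qquad z^m=x^{\ell^2}-x .$$
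The first equation defines $\cH=\cH_\ell=\cX/\Lambda$. A point of $\cH$ will be called rational if it is defined over $\F_{\ell^2}$. By \cite{GK}, we have $2g(\cX)-2=(q+1)(\ell^2-2)$ and $|\Aut(\cX)|=m|\PGU(3,\ell)|$, and $\cX$ lies on the surface
\begin{equation}\label{surface}
x^{q+1}+z^{q+1}=y^q+y.
\end{equation}

In homogeneous coordinates $(v,Z)$, with $v$ on the cone over $\cH$, the second equation reads $Z^m=\Phi(v)$. Here $\Phi$ is a form of degree $m$ cutting out the $q+1$ rational points of $\cH$. On the cone, $\GU(3,\ell)$ multiplies $\Phi$ by a character. This character is trivial on the perfect group $\SU(3,\ell)$, and the maps $x\mapsto\zeta x$ show that it is the determinant. By counting, $\Aut(\cX)$ consists of the maps
$$[U,c]:(v,Z)\mapsto(Uv,cZ),\qquad U\in\GU(3,\ell),\quad c^m=\det U.$$
For $L\le\Aut(\cX)$ we write $G=\bar L$ for its image in $\PGU(3,\ell)$, and $\tilde G$ for the preimage of $G$ in $\GU(3,\ell)$. We put $d=|L\cap\Lambda|$ and $e=m/d$.

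Either $G$ preserves no point, line or triangle of $\PP^2(\K)$, or it lies in one of the following groups \cite[Thm.~2.1]{MZ2}:
\begin{itemize}
\item[(A)] the stabilizer of a rational point of $\cH$;
\item[(B)] the normalizer, of order $3m$, of a Singer group, that is, of a cyclic group of order $m$ fixing three non-rational points of $\cH$;
\item[(C)] the stabilizer of a self-polar triangle;
\item[(D)] the stabilizer of a chord of $\cH(\F_{\ell^2})$.
\end{itemize}
By \cite[Lemma 2.2, Thm.~2.3]{MZ1}, a non-trivial element of $\PGU(3,\ell)$ fixes on $\cH$ exactly
\begin{itemize}
\item one rational point, if $p$ divides its order;
\item $\ell+1$ rational points, if it is a homology;
\item two rational points, if its order divides $\ell^2-1$ but not $\ell+1$;
\item three non-rational points, if it lies in a Singer group (a \emph{Singer element});
\item no point, in the remaining cases, where its order divides $\ell+1$.
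\end{itemize}
Involutions are homologies for odd $p$ and elations for $p=2$. Suppose that $3\mid\ell+1$ and that $U$ represents an element of order $3$ which is not a homology. The eigenvalues of $U$ are the three cube roots of $\det U$. So this element is a Singer element if and only if it lies outside $\PSU(3,\ell)$.

We put $f_n=2,1,0$ according as $\ell\equiv1,0,-1\pmod n$. For a condition $\mathcal P$, the symbol $[\mathcal P]$ is $1$ if $\mathcal P$ holds and $0$ otherwise.

\section{Preliminary results}\label{prelim}

For $U\in\tilde G$, the scalars $c$ with $[U,c]\in L$ form a coset of $\mu_d$. Hence $\psi(U)=c^d$ is a character of $\tilde G$ with
\begin{equation}\label{psi}
\psi^e=\det,\qquad\psi(\lambda I)=\lambda^d\quad(\lambda\in\mu_{\ell+1}).
\end{equation}
Conversely, each such character defines a group $L=\{[U,c]:c^d=\psi(U)\}$ with the given $G$ and $d$.

Note that $m\equiv3\pmod{\ell+1}$ and $9\nmid m$, and that $3\mid m$ only if $\ell\equiv2\pmod3$. For such $\ell$ we call $G$ \emph{liftable} if its Sylow $3$-subgroups are cyclic and it contains no homology of order $3$. All statements on liftability refer to $\ell\equiv2\pmod 3$.

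\begin{proposition}\label{lift}
Let $G\le\PGU(3,\ell)$ and $m=de$. A group $L$ with these invariants exists if and only if $3\nmid e$ or $G$ is liftable.
\end{proposition}

\begin{proof}
If $3\nmid e$, take $\psi=\det^{e'}$ with $ee'\equiv1\pmod{\ell+1}$.

Let $3\mid e$. Then $m/3\equiv1\pmod{\ell+1}$, and $e/3$ has an inverse $e'$ modulo $3(\ell+1)$. If $\psi$ solves \eqref{psi} for $e$, then $\psi^{e/3}$ solves it for $3$. If $\psi$ solves it for $3$, then $\psi^{e'}$ solves it for $e$. So we may assume $e=3$. Through $U\mapsto U/\psi(U)$, the solutions then correspond to the splittings over $G$ of the central extension $\SL(3,\K)\to\PGL(3,\K)$, whose kernel is $\mu_3$. A splitting exists if and only if one exists over a Sylow $3$-subgroup $S$ of $G$.

A $3$-subgroup of $\SL(3,\K)$ not containing $\mu_3$ is reducible by Schur's lemma, hence diagonalizable. It is cyclic, because the $3$-torsion of the diagonal torus has order $9$ and contains $\mu_3$. Moreover, every lift of a homology of order $3$ has order $9$. So liftability is necessary. Conversely, if $G$ is liftable and $S\ne1$, the preimage of $S$ is abelian and contains both $\mu_3$ and a non-scalar element of order $3$. It is therefore not cyclic, and any lift of a generator of $S$ gives a splitting.
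\end{proof}

For a non-rational point $P\in\cH$, let $\varepsilon_P(U)$ be the eigenvalue at $P$ of a matrix $U$ fixing $P$. Since $\Phi$ does not vanish at $P$, we have $\varepsilon_P^m=\det$. Thus $\theta_P=\psi\varepsilon_P^{-d}$ is a character of the stabilizer $G_P$, and $\theta_P^e=1$. Let $\nu_1$ be the number of elations in $G$, and $\nu_2$ the number of its other non-trivial $p$-elements. Define
$$\Delta=\sum_{P\text{ rational}}(|G_P|-1),\qquad
\Theta=(\ell+1)\nu_1+\nu_2+\sum_{P\text{ non-rational}}(|\ker\theta_P|-1).$$

\begin{proposition}\label{formula}
The genus of $\cX/L$ is given by \eqref{genus}.
\end{proposition}

\begin{proof}
Above a rational point $P$ there is one point of $\cX$, with stabilizer of order $d|G_P|$ in $L$. Above a non-rational point $P$ there are $m$ points. Each of them is fixed by $[U,c]$ exactly when $U$ fixes $P$ and $c=\varepsilon_P(U)$, so its stabilizer is isomorphic to $\ker\theta_P$.

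The $p$-elements of $L$ correspond bijectively to those of $G$. By \cite[Sect.~4]{FG}, a non-trivial one fixes a single point. The last ramification group containing it has index $q+1$ if it lies over an elation, and index $m$ otherwise. The Hurwitz formula now gives
$$(q+1)(\ell^2-2)=d|G|(2g_L-2)+(d-1)(q+1)+d\Delta+m\Theta.$$
Dividing by $d$ yields \eqref{genus}.
\end{proof}

\begin{lemma}\label{singer}
Let $\sigma\in G$ be a Singer element.

{\rm(i)} If $\sigma$ has order $3$, then $\theta_P(\sigma)=1$ for exactly $3/\gcd(3,e)$ of its three fixed points.

{\rm(ii)} If $\sigma$ lies in the commutator subgroup of $G$ and has order prime to $3$, then at each fixed point $\theta_P(\sigma)=1$ if and only if $\sigma^d=1$.
\end{lemma}

\begin{proof}
(i) If $3\nmid e$, use $\theta_P^e=1$. If $3\mid e$, then $3\nmid d$, so the three values $\theta_P(\sigma)$ are the three cube roots of unity.

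(ii) Represent $\sigma$ by a matrix $U$ in the commutator subgroup of $\tilde G$, of order prime to $3$. Then $\psi(U)=\det U=1$, and $U$ has the same order as $\sigma$. Its eigenvalues are Galois conjugate, so each of them has this order.
\end{proof}

\begin{lemma}\label{rot}
Let $G$ lie in a group of type {\rm(B)} or {\rm(C)} and be transitive on the invariant triangle. Let $D$ be the subgroup fixing the three vertices, and $n=|D|$. Then $G$ is liftable if and only if $3\nmid n$. The $2n$ elements inducing $3$-cycles contribute $2nf_3$ to $\Delta$ and $\tau$ to $\Theta$. Here $\tau=2n[p=3]$ if $\ell\not\equiv2\pmod3$, and otherwise
$$\tau=\begin{cases}0&\text{if }G\le\PSU(3,\ell),\\
6n/\gcd(3,e)&\text{if }D\le\PSU(3,\ell),\ G\not\le\PSU(3,\ell),\\
4n&\text{if }D\not\le\PSU(3,\ell).\end{cases}$$
\end{lemma}

\begin{proof}
A matrix permuting the vertices cyclically has minimal polynomial $T^3-\det U$. So the $2n$ elements have order $3$ and are neither homologies nor elations. This gives the assertions on liftability, on $\Delta$, and on $\tau$ for $\ell\not\equiv2\pmod 3$. In the three displayed cases the number of Singer elements among them is $0$, $2n$ and $4n/3$. In the last case $3\mid n$, hence $3\nmid e$. Now apply Lemma \ref{singer}(i).
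\end{proof}

By Propositions \ref{lift} and \ref{formula}, Theorem \ref{main} will be proved once all triples $(|G|,\Delta,\Theta)$ are found, together with the liftability of $G$.

\section{Curves $\cX/L$ with $\bar L$ in a group of type (A)}

The main difficulty arises for $p=2$, where one has to know how small the span of the norms of a subspace can be. We settle this first.

\subsection{Spaces spanned by norms in characteristic $2$}

Let $\cB(r)$ consist of the degrees of the divisors $\beta$ of $T^r+1$ in $\F_2[T]$ with $\beta(1)=1$ and, if $r$ is odd, also of all even integers in $[0,r)$. Put
$$\cC(n)=\{c_1+r_1c_2+\dots+r_1\cdots r_{j-1}c_j\ :\ j\ge1,\ n=r_1\cdots r_j,\ c_i\in\cB(r_i)\}.$$

\begin{proposition}\label{norms}
Let $k\subseteq F\subset E$ be finite fields of characteristic $2$, with $[F:k]=n$ and $[E:F]=2$. Let $N:E\to F$ be the norm.

{\rm(i)} For each $c\in\cC(n)$ there are $k$-spaces $V\subseteq E$ and $W\subseteq F$ of dimensions $n-c+1$ and $n-c$ with $N(V)\subseteq W$.

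{\rm(ii)} Let $V\subseteq E$ be a $k$-space, $W$ the $k$-span of $N(V)$, and $K=\{a\in F:aW\subseteq W\}$. If $\dim W<\dim V$, then $\dim_KKV=\dim_KW+1$ and $\dim_K(F/W)\in\cC([F:K])$.
\end{proposition}

\begin{proof}[Proof of {\rm(i)}]
First let $c\in\cB(n)$, and let $k'$ be the quadratic extension of $k$. We construct $V$ and $W$ together with surjective linear maps $\pi:V\to k'$ and $\lambda:W\to k$ such that $\lambda\circ N=N_{k'/k}\circ\pi$.

Suppose $n$ is odd and $n-c=2j+1$. Write $F=k(\vartheta)$. Let $V$ be the $k'$-span of $1,\dots,\vartheta^j$ and $W$ the $k$-span of $1,\dots,\vartheta^{2j}$. Let $\pi$ and $\lambda$ be the coefficients of $\vartheta^j$ and $\vartheta^{2j}$.

Suppose $T^n+1=\alpha\beta$ with $\beta(1)=1$ and $\deg\beta=c$ (compare \cite[Thm.~6]{AQ}). Let $\phi$ be the map $z\mapsto z^{|k|}$ of $\K$. Put $W=\ker\alpha(\phi)$ and $V=\ker(\phi+1)\alpha(\phi)$. For $z\in V$ the element $y=\alpha(\phi)z$ lies in $k$, and $\phi^nz+z=\beta(\phi)y=y$. Hence $z\in E$ and $N(z)=z^2+yz\in W$. Write $\alpha=(T+1)\alpha_1$, and let $\pi,\lambda$ be the restrictions of $\alpha_1(\phi)$. Then $\lambda N(z)=\pi(z)^2+y\pi(z)$ and $y=\pi(z)+\phi\pi(z)$, as required.

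In general, apply this construction to $F/F_0$, where $[F:F_0]=r_j$. Then take the preimages under $\pi$ and $\lambda$ of the spaces obtained by induction for $F_0/k$.
\end{proof}

For (ii) we work over $\K$, with matroid terminology as in \cite{Ox}. A \emph{system} is a finite family $(Q_i)_{i\in I}$ of quadratic forms on a $\K$-space $\cV$, each a product of two independent linear forms. Let $A_i\subseteq\cV^*$ be the span of the two factors and $b_i$ the polar form of $Q_i$. Thus $Q_i$ is non-degenerate on the plane $\Pi_i=\cV/A_i^\perp$. Let $M$ be the matroid of linear dependence of the $Q_i$, with rank function $\rho$. For $S\subseteq I$ put
$$A_S=\sum_{i\in S}A_i,\qquad\epsilon(S)=\dim A_S-\rho(S).$$
The system is \emph{tight} if $M$ is connected and $\epsilon(I)\ge1$. We write $\rho=\rho(I)$, and we may always assume $A_I=\cV^*$.

\begin{lemma}\label{tight}
In a tight system the following hold.

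{\rm(a)} $\epsilon(S)\ge1$ for all $S\ne\emptyset$, with equality if $M|S$ is connected.

{\rm(b)} For general $x\in\cV$, the linear forms $b_i(x,\cdot)$ satisfy the same linear relations as the $Q_i$.

{\rm(c)} Suppose that $M|S$ is connected, and that the spans of $(Q_i)_{i\in S}$ and $(Q_i)_{i\notin S}$ meet in a line $\K Q_*$. Then $Q_*$ is a product of two independent linear forms.
\end{lemma}

\begin{proof}
(a) Let $\emptyset\ne S\ne I$. Choose a circuit $C$ meeting $S$ and $I\setminus S$, with $P=C\setminus S$ minimal. Then $P$ is independent and is a circuit of $M/S$. So $\rho(S\cup P)=\rho(S)+|P|-1$, and some form $Q_P=\sum_{i\in P}\gamma_iQ_i\neq0$, with all $\gamma_i\ne0$, lies in the span of $(Q_i)_{i\in S}$.

Equip $\bigoplus_{i\in P}\Pi_i$ with the non-degenerate form $\sum\gamma_iQ_i$. The image $Z$ of $A_S^\perp$ in this space is totally singular, and the image of $\cV$ lies in $Z^\perp$. Since $Q_P\ne0$, we have $Z^\perp\neq Z$. Hence
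$$\dim A_{S\cup P}-\dim A_S=\dim Z\le|P|-1,$$
that is, $\epsilon(S\cup P)\le\epsilon(S)$. Iterating gives $\epsilon(S)\ge\epsilon(I)\ge1$. The same argument inside a connected set $S$, starting from one element, gives $\epsilon(S)\le1$.

(b) This is an instance of Lov\'asz's rank formula for the Dilworth truncation; we give a direct proof. Let $x$ be the generic point and $\sum_{i\in C}c_i(x)b_i(x,\cdot)=0$ a relation with minimal support. Let $U$ be the span of these $|C|$ linear forms, and put $\beta=\sum c_i(x)b_i$. Differentiating the relation shows that $\beta(z,\cdot)\in U$ for all $z$. As $\beta$ is alternating, it follows that $\beta(z,\cdot)=0$ for $z\in U^\perp$.

Such a $z$ equals $\lambda_ix$ in each $\Pi_i$, $i\in C$. So $\sum c_i\lambda_ib_i(x,\cdot)=0$, and by minimality the $\lambda_i$ coincide. Thus $U^\perp=\langle x\rangle+A_C^\perp$ and $\dim A_C=|C|$. By (a), $C$ is dependent in $M$. Hence the linear map $Q_i\mapsto b_i(x,\cdot)$ preserves independence.

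(c) By (a), $\epsilon(S\cup P)=\epsilon(S)=1$, so $\dim Z=|P|-1$. The form $Q_*$ is proportional to $Q_P$, which factors through the plane $Z^\perp/Z$. Its polar form is non-zero by (b).
\end{proof}

We need Ghezzi's extension of Green's Strong Castelnuovo Lemma \cite{Gh}. Let $\mathfrak a\subset R$ be the ideal of a finite set of distinct points spanning $\PP^s(\K)$. If $\mathrm{Tor}^R_{s-1}(R/\mathfrak a,\K)_s\ne0$, then the points lie on a rational normal curve, or on the union of two proper subspaces whose dimensions add up to $s$.

\begin{lemma}\label{cone}
If a tight system has a $3$-connected, non-uniform matroid, then all the $A_i$ contain a common non-zero linear form.
\end{lemma}

\begin{proof}
Here $M$ is simple and $\rho\ge3$. Let $\mathcal Q$ be the span of the $Q_i$, let $\mathcal W=\mathcal Q^*$, and let $\mathfrak a\subset R=\mathrm{Sym}\,\mathcal W$ be the ideal of the points $[Q_i]\in\PP^{\rho-1}$. These points are not on a rational normal curve, since $M$ is not uniform. They are not on two subspaces as above, since that would give a $2$-separation. So $\mathrm{Tor}_{\rho-3}(\mathfrak a,\K)_{\rho-1}=0$.

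Identify $\bigwedge^j\mathcal W$ with $\bigwedge^{\rho-j}\mathcal Q$. The Koszul differential becomes multiplication by the identity element $\theta\in\mathcal Q\otimes\mathcal W$. Since $\mathfrak a_1=0$, the vanishing says that $\theta$ is injective on $\bigwedge^3\mathcal Q\otimes\mathfrak a_2$.

The polar forms define a map $b:\bigwedge^2\cV\to\mathcal W$. By Lemma \ref{tight}, for general $x$ the map $b(x,\cdot)$ identifies a complement $\cV_0$ of $\K x$ with $\mathcal W$. The restriction of $b$ to $\cV_0$ is then an element $\beta\in\bigwedge^2\mathcal Q\otimes\mathcal W$. The Pl\"ucker relation for the rank two forms $b_i$ says that
$$w_1\beta(w_2,w_3)+w_2\beta(w_3,w_1)+w_3\beta(w_1,w_2)\in\mathfrak a_2,$$
that is, $\theta\beta\in\bigwedge^3\mathcal Q\otimes\mathfrak a_2$. As $\theta^2=0$, we get $\theta\beta=0$. By exactness of the Koszul complex, $\beta=\theta\lambda$ for a linear form $\lambda$ on $\mathcal W$. The hyperplane $\{w+\lambda(w)x:w\in\cV_0\}$ is then totally isotropic for every $b_i$, so its equation belongs to every $A_i$.
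\end{proof}

Let $\sigma$ be a bijection of $\cV^*$ which is semilinear with respect to a positive power of the Frobenius map. A system $(Q_i)_{i\in\ZZ/r}$ is \emph{cyclic} if, up to scalars, $\sigma Q_i=Q_{i+1}$ and $\sigma^r$ interchanges the two factors of $Q_0$.

\begin{lemma}\label{leaf}
Let $(Q_i)_{i\in\ZZ/r}$ be cyclic, $r\ge2$. Possibly adjoin one more form $Q_*$, fixed by $\sigma$ up to a scalar. Suppose that the resulting system is tight, and that its matroid is uniform or $3$-connected. Then $r-\rho\in\cB(r)$, and $\sigma$ interchanges the factors of $Q_*$ if this form is present.
\end{lemma}

\begin{proof}
\emph{The uniform case.} An orientation $o$ is a choice of one factor of each form. For a circuit $C$, let $t(C,o)\in\ZZ/2$ be the dimension of the common kernel of the chosen factors with index in $C$. By Lemma \ref{tight}(a), $\cV$ embeds in $\bigoplus_{i\in C}\Pi_i$ as a maximal totally singular subspace for the form given by the relation on $C$. The parity of the dimension of intersection distinguishes the two families of such subspaces. Hence switching one factor with index in $C$ changes $t(C,o)$. Clearly $t(\sigma C,\sigma o)=t(C,o)$.

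If $M$ is a circuit, $o$ and $\sigma o$ therefore differ in an even number of places. They differ in an odd number of places of $\ZZ/r$. So $Q_*$ is present, its factors are interchanged, and $r-\rho=0$.

Now let $|I|\ge\rho+2$. Choose factors on a set $J$ of size $\rho-1$, and let $\cV'$ be their common kernel. For distinct $i,j\notin J$, the image of $\cV'$ in $\Pi_i\oplus\Pi_j$ is again maximal totally singular. So it is a sum of two singular lines or the graph of an isomorphism. The alternative can be read from the image in either plane, so it is the same for all pairs. In the first case choose the factors vanishing on $\cV'$. In the second, take $v\in\cV'$ with non-zero singular image in one, hence in every, $\Pi_i$ with $i\notin J$, and choose the factors vanishing at $v$. Either way $t(J\cup\{i,j\},o)$ does not depend on $i,j$. It follows that for distinct $i,j,a,a'\notin J$
$$t(J\cup\{a,i\},o)+t(J\cup\{a,j\},o)=t(J\cup\{a',i\},o)+t(J\cup\{a',j\},o).$$
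This identity holds for every orientation, because each index occurs in it an even number of times.

Consequently $t_{ij}(o)=t(B\cup\{i\},o)+t(B\cup\{j\},o)$ is independent of the $\rho$-set $B$ avoiding $i,j$. Computing inside one set of size $\rho+2$ gives $t_{ij}+t_{jk}=t_{ik}$. A single switch changes $t_{ij}$ exactly when it is made at $i$ or $j$. So there are exactly two orientations with all $t_{ij}=0$, and they are opposite. They are permuted by $\sigma$ and interchanged by $\sigma^r$. Hence $r$ is odd and $\sigma$ interchanges them, which proves the claim on $Q_*$. Since $\sigma^r$ fixes every circuit and preserves $t$, the size $\rho+1$ of a circuit is even. Thus $r-\rho$ is even.

\emph{The non-uniform case.} The common form $y$ of Lemma \ref{cone} is unique up to a scalar, so we may assume $\sigma y=y$. By cyclicity, $y$ divides no $Q_i$ with $i\in\ZZ/r$. After scaling, $Q_i=l_i(l_i+y)$. The polar form is $l_i\wedge y$, so by Lemma \ref{tight}(b) the $l_i$ satisfy modulo $y$ the same relations as the $Q_i$. If $y$ divided $Q_*$, reducing modulo $y$ the relation on a circuit $C\ni*$ and taking square roots would make $C\setminus\{*\}$ dependent. So also $Q_*=l_*(l_*+y)$, and the statement on relations holds for all indices.

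A circuit relation $\sum\gamma_iQ_i=0$ now gives both $\sum\gamma_il_i\equiv0$ and $\sum\sqrt{\gamma_i}\,l_i\equiv0$ modulo $y$. Hence the $\gamma_i$ are equal, and $l=\sum l_i$ satisfies $l(l+y)=0$. It follows that the $\F_2$-span $\Gamma$ of $y$ and all the $l_i$ has dimension $\rho+1$.

The map $\sigma$ sends $\{l_i,l_i+y\}$ to $\{l_{i+1},l_{i+1}+y\}$, and $\sigma^rl_0=l_0+y$. So $l_0$ generates the $\F_2[\sigma]$-module $\Gamma$. The minimal polynomial $\alpha$ of $\sigma$ on $\Gamma/\langle y\rangle$ thus has degree $\rho$, and $T^r+1=\alpha\beta$ for some $\beta$. From $y=\beta(\sigma)\alpha(\sigma)l_0$ we get $\alpha(\sigma)l_0=y$ and $\beta(1)=1$. Hence $r-\rho=\deg\beta\in\cB(r)$. Finally, the only non-zero fixed element of $\Gamma/\langle y\rangle$ is $\alpha_1(\sigma)l_0$, where $\alpha=(T+1)\alpha_1$. This must be the class of $l_*$, so $\sigma l_*=l_*+y$.
\end{proof}

\begin{lemma}\label{corank}
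A tight cyclic system indexed by $\ZZ/n$ has $n-\rho\in\cC(n)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By Lemma \ref{leaf} we may assume that $M$ is neither uniform nor $3$-connected. By the theorem of Cunningham and Edmonds \cite[Thm.~8.3.10]{Ox}, $M$ is in a unique way a $2$-sum, along a tree, of circuits, cocircuits and $3$-connected matroids with at least three elements each, where no two circuits and no two cocircuits are adjacent.

Let $S$ be the set of elements of $M$ belonging to a leaf. By uniqueness, the translates of $S$ are equal or disjoint. So we may take $S=n_0\ZZ/n$, where $n=n_0r$ and $n_0,r\ge2$. The leaf and its neighbour are not both circuits, so the restriction of $M$ to $S$ or to its complement is connected. Lemma \ref{tight}(c) gives a form $Q_0^*$, and we put $Q_j^*=\sigma^jQ_0^*$ for $0\le j<n_0$.

Adjoining these forms keeps the system tight, so all connected subsystems of the enlarged system are tight. The forms indexed by $S$, together with $Q_0^*$, represent the leaf. Lemma \ref{leaf} for $\sigma^{n_0}$ shows that $c_1=r-\rho(S)\in\cB(r)$ and that $(Q_j^*)_{j\in\ZZ/n_0}$ is cyclic.

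In any relation among the $Q_i$, the partial sum over $S+j$ is a multiple of $Q_j^*$. Hence the matroid of $(Q_j^*)$ is connected, and its corank $c_0$ satisfies $n-\rho=c_0+n_0c_1$. By induction $c_0\in\cC(n_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norms}{\rm(ii)}]
Expanding the norm of a $K$-linear combination gives $N(KV)\subseteq W$. So we may replace $k$ by $K$ and $V$ by $KV$. On $\cV=V\otimes_k\K$ consider the linear forms $x_i$ extending $v\mapsto v^{|k|^i}$, and put $Q_i=x_ix_{i+n}$ for $i\in\ZZ/n$. If $x_0$ and $x_n$ were proportional, $V$ would lie in an $F$-line and $\dim W=\dim V$. So this is a system, and it is cyclic for the Frobenius map of $k$.

The $x_i$ span $\cV^*$. The relations among the $Q_i$ form the annihilator of $W\otimes\K$ in $F\otimes_k\K=\K^n$, so $\rho=\dim W$. If $M$ were disconnected, a non-trivial idempotent of $\K^n$ would stabilize $W\otimes\K$. But the stabilizer is $K\otimes_k\K=\K$. Thus the system is tight, and Lemmas \ref{tight}(a) and \ref{corank} apply.
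\end{proof}

\subsection{The genera}

Let $p$ be arbitrary again. A group $G$ of maps $(x,y)\mapsto(\zeta x+b,\ \zeta^{\ell+1}y+\zeta b^\ell x+c)$ determines three groups: the group $\mu_n$ of its multipliers $\zeta$, the group $V$ of those $b$ occurring with $\zeta=1$, and the group $W$ of those $c$ occurring with $\zeta=1$, $b=0$. Write $|V|=p^v$, $|W|=p^w$ and $a=\gcd(n,\ell+1)$. Let $s$ and $s_0$ be the orders of $p$ modulo $n$ and $n/a$.

By \cite[Thm.~3.6]{BMXY} (see also \cite[Thm.~2.1]{ABB}), a triple $(\mu_n,V,W)$ occurs if and only if the following hold: $n\mid\ell^2-1$; $V$ is an $\F_{p^s}$-subspace of $\F_{\ell^2}$; and $W$ is an $\F_{p^{s_0}}$-subspace of $\{c:c^\ell+c=0\}$ containing
\begin{equation}\label{comm}
b_1b_2^\ell-b_1^\ell b_2\quad(p\text{ odd}),\qquad b_1^{\ell+1}\quad(p=2),\qquad\text{for all } b_1,b_2\in V.
\end{equation}
For given $n$ and $v$, the possible $w$ are therefore the multiples of $s_0$ between a minimum $w_0$ and $h$. Clearly $w_0=0$ if $v=0$. For $v>0$ we claim that
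\begin{equation}\label{w0}
w_0=\begin{cases}
\min\{t(2\lceil v/2t\rceil-1):t\mid h,\ s\mid2t\}&s\nmid h,\\
h\,[v>h]&s\mid h,\ p\text{ odd},\\
\min\bigl(\{v\}\cup\{h-tc:\ s\mid t\mid h,\ c\in\cC(h/t),\ v\le h-tc+t\}\bigr)&s\mid h,\ p=2.
\end{cases}
\end{equation}

Suppose $s\nmid h$. The additive span $S$ of the products $b_1b_2^\ell$ is an $\F_{p^s}$-space stable under $z\mapsto z^\ell$, and this map is non-trivial on $\F_{p^s}$. So the elements \eqref{comm} span $\{z-z^\ell:z\in S\}$, which has half the dimension of $S$. The stabilizer of $S$ is a field $K=\F_{p^{2t}}$ with $t\mid h$ and $s\mid2t$. The linear Kneser theorem \cite{HLX} gives $\dim S\ge2\dim KV-2t$, which is the required lower bound. Conversely, $h/t$ is odd for each such $t$. If $\F_\ell=\F_p(\vartheta)$, any $V$ inside the $K$-span of the $\vartheta^i$, $0\le i<\lceil v/2t\rceil$, gives the upper bound.

Suppose $s\mid h$. For $v\le h$, a space $V\subseteq\F_\ell$ gives $w=0$ if $p$ is odd and $w=v$ if $p=2$. If $p$ is odd and $w<h$, then $V$ is isotropic for a non-degenerate alternating form over $\F_p$, so $v\le h$. If $p=2$, then $s_0=s$, and Proposition \ref{norms} gives the last line of \eqref{w0}, with $K=\F_{2^t}$.

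The group $G$ has $p^{v+w}-1$ non-trivial $p$-elements, of which $p^w-1$ are elations. Let $\zeta\in\mu_n\setminus\{1\}$. The elements with multiplier $\zeta$ and order prime to $p$ are $p^v$ homologies if $\zeta\in\mu_a$, and $p^{v+w}$ elements with two fixed points otherwise \cite[Lemmas 4.2, 4.3]{GSX}. This proves the next theorem. The resulting genus formula is that of \cite{ABB}, and for odd $p$ the parameters were determined in \cite{BMXY}.

\begin{theorem}\label{thA}
The triples of the subgroups of a group of type {\rm(A)} are
$$|G|=np^{v+w},\quad\Delta=(2n-a)p^{v+w}+(a-1)\ell p^v-1,\quad\Theta=\ell p^w+p^{v+w}-\ell-1,$$
where $n\mid\ell^2-1$, $s\mid v$, $s_0\mid w$, $0\le v\le2h$ and $w_0\le w\le h$. They are liftable if and only if $3\nmid n$.
\end{theorem}

\section{Curves $\cX/L$ with $\bar L$ in a group of type (B)}

The preimage of a Singer group in $\GU(3,\ell)$ is $\mu_{q+1}$, where $\lambda$ has eigenvalues $\varepsilon_0=\lambda$, $\varepsilon_1=\lambda^{-\ell}$, $\varepsilon_2=\lambda^{\ell^2}$ at the three fixed points. Let $G$ be the subgroup of order $n$ of the Singer group. Identify its character group with $\ZZ/n$ by $\varepsilon_0/\varepsilon_1\mapsto1$, so that $\varepsilon_2/\varepsilon_1\mapsto\ell$. The solutions of \eqref{psi} are the products of $\varepsilon_1^d$ with a character $k\in\ZZ/n$ such that $ke=0$. The three characters $\theta_P$ are then $k-d$, $k$ and $k-\ell d$.

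Every other subgroup is generated by such a cyclic group $D$ and an element permuting the three points cyclically. If $\ell\equiv2\pmod3$, this element can be chosen inside or outside $\PSU(3,\ell)$, and $D\le\PSU(3,\ell)$ if and only if $3\nmid n$. One of the $3$-cycles acts on $D$ as the power $\ell^2$. Since $\gcd(\ell^2-1,m)\mid3$, the part of $D$ of order prime to $3$ lies in the commutator subgroup. If $3\mid n$, then $G$ is not liftable, so $3\mid d$. By Lemma \ref{singer}, $|\ker\theta_P|=\gcd(n,d)$ at each of the three points. Together with Lemma \ref{rot}, this gives the following list.

\begin{theorem}\label{thB}
The triples of the subgroups of a group of type {\rm(B)} are as follows, where $n\mid m$.
\begin{itemize}
\item[(i)] $|G|=n$, $\Delta=0$ and $\Theta=\gcd(n,k)+\gcd(n,k-d)+\gcd(n,k-\ell d)-3$, for any integer $k$ with $n\mid ke$. These are liftable.
\item[(ii)] $|G|=3n$, $\Delta=2nf_3$ and $\Theta=3\gcd(n,d)-3+\tau$. These are liftable if and only if $3\nmid n$. If $\ell\not\equiv2\pmod3$, then $\tau=2n[p=3]$. Otherwise $\tau=4n$ if $3\mid n$, and $\tau\in\{0,\,6n/\gcd(3,e)\}$ if $3\nmid n$.
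\end{itemize}
\end{theorem}

\section{Curves $\cX/L$ with $\bar L$ in a group of type (C)}

A group fixing a vertex of the triangle lies in a group of type (D), so we assume that $G$ is transitive on the vertices. The curves $\cH/G$ for these groups were studied in \cite{DMZ}.

In the Fermat model of $\cH$, the diagonal group $\mu_{\ell+1}^3/\mu_{\ell+1}$ is isomorphic to $\ZZ[\omega]/(\ell+1)$, where $\omega^2+\omega+1=0$. A $3$-cycle acts as $\omega$, a transposition acts as complex conjugation, and the homologies centred at one vertex form the image of $\ZZ$. So the diagonal part $D$ of $G$ is the ideal generated by $(\ell+1)/\alpha$ for some divisor $\alpha$ of $\ell+1$.

Write $\alpha=a\beta$, with $a$ a positive integer and $\beta$ divisible by no rational prime. Put $b=(\ell+1)/a$. Then $\ZZ[\omega]/(\beta)\cong\ZZ/c$, where $c$ may be any divisor of $b$ modulo which $T^2+T+1$ has a root. The group $D$ has order $n=a^2c$ and contains $3(a-1)$ homologies. Its other non-trivial elements fix no point of $\cH$.

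If $3\mid\ell+1$, the determinant modulo cubes is reduction modulo $1-\omega$. Hence $D\le\PSU(3,\ell)$ if and only if $3\mid b$. Any element inducing a $3$-cycle, inside or outside $\PSU(3,\ell)$, generates with $D$ a group of order $3n$.

If $G/D\cong S_3$, then $(\beta)$ is stable under conjugation, which means $c\in\{1,3\}$. For such $c$ the permutation matrices provide a group $G$. Here $D\le\PSU(3,\ell)$ implies $G\le\PSU(3,\ell)$, because $S_3$ has no quotient of order $3$.

An element of $G$ inducing the transposition of the first two coordinates has the form $(X,Y,T)\mapsto(uY,u'X,T)$. Its square is $\mathrm{diag}(uu',uu',1)$, so $uu'\in\mu_a$. Since $D$ contains $\mathrm{diag}(\mu_a,1,1)$, each value of $uu'$ occurs $n/a=ac$ times. For $p=2$ all these elements have even order, and the $2$-elements among them are the elations, with $uu'=1$. For odd $p$ the eigenvalues are $1,\pm\sqrt{uu'}$. The element is a homology if $uu'=1$. It has two fixed points on $\cH$ if $uu'$ is a non-square in $\mu_{\ell+1}$, and none in the remaining cases. Non-squares occur only for odd $b$, and then make up half of $\mu_a$. With Lemma \ref{rot} we obtain the following list.

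\begin{theorem}\label{thC}
Let $\ell+1=ab$, let $c\mid b$ be such that $T^2+T+1$ has a root modulo $c$, and put $n=a^2c$ and $\Delta_0=3(\ell+1)(a-1)+2nf_3$. The triples of the transitive subgroups of a group of type {\rm(C)} are:
\begin{itemize}
\item[(i)] $(3n,\ \Delta_0,\ \tau)$;
\item[(ii)] $(6n,\ \Delta_0+3(\ell+1)ac+3n[b\text{ odd}],\ \tau)$, for $c\in\{1,3\}$ and $p$ odd;
\item[(iii)] $(6n,\ \Delta_0+3n,\ \tau+3(\ell+1)ac)$, for $c\in\{1,3\}$ and $p=2$.
\end{itemize}
If $\ell\not\equiv2\pmod3$, then $\tau=2n[p=3]$. Otherwise $\tau=4n$ if $3\nmid b$; and if $3\mid b$, then $\tau=0$ or, in case {\rm(i)} only, $\tau=6n/\gcd(3,e)$. The triples are liftable if and only if $3\nmid n$.
\end{theorem}

\section{Curves $\cX/L$ with $\bar L$ in a group of type (D)}

Write $\cH$ as $T^{\ell+1}=f(X,Y)$, with $f=X^{\ell+1}+Y^{\ell+1}$. The stabilizer of the chord $T=0$ is $\{g\in\GL(2,\K):f\circ g=f\}$. It induces $\PGL(2,\ell)$ on the chord, the zeros of $f$ playing the role of $\PP^1(\F_\ell)$.

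Let $\Gamma$ be the image of $G$ in $\PGL(2,\ell)$. Let $n$ be its order, $u$ the number of its non-trivial $p$-elements, and $n_1,n_2,\dots$ the orders of the stabilizers on its short orbits in $\PP^1(\K)$. If $u>0$ and $\Gamma$ fixes a point, then $G$ lies in a group of type (A). By Dickson's theorem (see \cite{VM}), the other possibilities are the following.
\begin{equation}\label{dickson}
\begin{array}{l|c|l}
(n;\,n_1,n_2,\dots)&u&\text{conditions}\\\hline
(\nu;\nu,\nu),\quad(2\nu;2,2,\nu)\text{ with }\nu\ge2&0&p\nmid n\\
(12;2,3,3),\ (24;2,3,4),\ (60;2,3,5)&0&p\nmid n\\
(2\nu;2,\nu)&\nu&p=2,\ \nu\ge3\text{ odd}\\
(60;6,5)&20&p=3\\
\bigl(\frac{r(r^2-1)}\kappa;\frac{r(r-1)}\kappa,\frac{r+1}\kappa\bigr)&r^2-1&\F_r\subseteq\F_\ell,\ \kappa\mid\gcd(2,r-1)
\end{array}
\end{equation}
Such a group exists in $\PGL(2,\ell)$ exactly when each $n_i$ prime to $p$ divides $\ell-1$ or $\ell+1$. Put $s_i=1$ if $f$ vanishes on the $i$-th orbit, and $s_i=0$ otherwise. Then
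\begin{equation}\label{si}
s_i=1\ \text{ if }p\mid n_i,\qquad n_i\mid\ell+1-2s_i\ \text{ if }p\nmid n_i.
\end{equation}

Let $G\le\GL(2,\K)$ be any finite group with image $\Gamma$ and group of scalars $\mu_a$. By Hilbert's Theorem 90, $G$ fixes a homogeneous rational function $\varphi\ne0$ of degree $a$. Then $G$ consists of all matrices above $\Gamma$ which fix $\varphi$. The orders $k_i$ of $\varphi$ on the short orbits satisfy the first of the congruences
\begin{equation}\label{ki}
\sum_i\frac{k_i}{n_i}\equiv\frac an\pmod1,\qquad bk_i\equiv s_i\pmod{n_i}.
\end{equation}
Conversely, any solution of the first congruence with $p\nmid a$ gives a function $\varphi$ with $\Gamma$-invariant divisor, and hence a group $G$. This group fixes $f$ if and only if $\ell+1=ab$ for some integer $b$ and $\varphi^b/f$ is $\Gamma$-invariant. The latter means that the divisor of $\varphi^b/f$ comes from $\PP^1/\Gamma$, which is the second congruence.

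We must check that any $s_i\in\{0,1\}$ satisfying \eqref{si} and \eqref{ki} belong to an actual group $\Gamma$. They are determined by \eqref{si}, except when $n_i=2$ and $p$ is odd. The congruence $\sum s_i/n_i\equiv(\ell+1)/n\pmod 1$ follows from \eqref{ki}. It also holds for every actual group, by counting the zeros of $f$. So it determines one of the remaining $s_i$ from the others. This leaves the cases where $\Gamma$ has order $2$ or is dihedral. Involutions of both kinds exist. A dihedral $\Gamma$ can be chosen in the dihedral group of order $2(\ell+1-2s_3)$, which has non-central involutions of both kinds, so $s_1$ can be prescribed as well.

A zero $P$ of $f$ has stabilizer of order $a|\Gamma_P|$ in $G$. The other points of $\cH$ are the vectors $v$ with $f(v)=1$, and there are $\ell+1$ of them above each remaining point of $\PP^1$. If $v$ lies above the $i$-th orbit, the matrices above $\Gamma$ fixing $v$ have eigenvalues $1,\zeta$ with $\zeta\in\mu_{n_i}$, and they multiply $\varphi$ by $\zeta^{k_i}$. So $G_v$ is a group of homologies of order $\gcd(k_i,n_i)$. These groups and $\mu_a$ contain all homologies of $G$. The non-trivial $p$-elements of $G$ are $u$ elations. Since $\PGL(2,\ell)$ has cyclic Sylow $3$-subgroups for $p\ne3$, we arrive at the following list.

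\begin{theorem}\label{thD}
Choose an entry of \eqref{dickson}, a factorization $\ell+1=ab$, and integers $k_i$ and $s_i\in\{0,1\}$ satisfying \eqref{si} and \eqref{ki}. Then
$$|G|=an,\qquad\Theta=(\ell+1)u,$$
$$\Delta=(\ell+1)(a-1)+\sum_i\frac n{n_i}\Bigl(s_ia(n_i-1)+(\ell+1)\bigl(\gcd(k_i,n_i)-1\bigr)\Bigr)$$
is the triple of a subgroup of a group of type {\rm(D)}. It is liftable if and only if $3\nmid a\prod_i\gcd(k_i,n_i)$. Every such subgroup not contained in a group of type {\rm(A)} arises in this way.
\end{theorem}

\section{Curves $\cX/L$ with $\bar L$ preserving no point, line or triangle}

The finite subgroups of $\PGL(3,\K)$ of this kind were classified by Mitchell and Hartley \cite{Mi,Ha}; see also \cite{Bl,MZ1}. They are the groups $\PSL(3,r)$ and $\PGL(3,r)$, and the groups named in Theorem \ref{thE}.

The conditions on $\ell$ come from the identity $\mathrm{tr}(U)^\ell=\mathrm{tr}(U^{-1})$. It is necessary on the commutator subgroup of $\tilde G$. Conversely, an irreducible finite matrix group satisfying it preserves a non-degenerate form $\sum a_{ij}X_i^\ell X_j$, and so is conjugate into $\GU(3,\ell)$ by Lang's theorem.

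The identity excludes $\PSL(3,r)$. It requires $\ell$ to be a power of $r$ for $\PSL(2,r)$, and an odd power of $r$ for $\PSU(3,r)$. For $A_5$ and $A_6$ the $\ell$-th power map must fix $(1+\sqrt5)/2$, and for $\PSL(2,7)$ it must interchange $(-1\pm\sqrt{-7})/2$. For $A_6$ and the Hessian groups it must invert the cube roots of unity. These conditions are sufficient: the groups in rows 2--4 and 7--9 below come from complex matrix groups with traces in the corresponding fields, and $M_{10}$ and $A_7$ contain $A_6$ and lie in $\PSU(3,5)$.

For the groups $\PGL(2,r)$ ($\kappa=1$) and $\PSL(2,r)$ ($\kappa=2$) preserving a conic, with $\ell=r^j$ odd, put
$$\iota=\begin{cases}r^2&\kappa=1,\\ r\bigl(r+(-1)^{(r-1)/2}\bigr)/2&\kappa=2,\end{cases}\qquad
\eta=\begin{cases}r(r^2-1)/\kappa-r^2-\iota&j\text{ even},\\ \frac{r(r+1)}2\bigl(\frac{r-1}\kappa-\gcd(2,\frac{r-1}\kappa)\bigr)&j\text{ odd}.\end{cases}$$
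These are the numbers of involutions, and of elements of order greater than $2$ dividing $\ell-1$.

\begin{theorem}\label{thE}
The triples of the groups preserving no point, line or triangle are among the following, and all the triples listed occur. Those in rows {\rm1--3} are liftable and the others are not. In rows {\rm1--9}, $p$ is odd.
{\small
$$\begin{array}{r|l|l|l|l|l}
&G&\text{conditions}&|G|&\Delta&\Theta\\\hline
1&\text{conic groups}&\ell=r^j&\frac{r(r^2-1)}{\kappa}&(\ell+1)\iota+r^2-1+2\eta&r^2-1\\
2&A_5&\ell\equiv\pm1\ (5)&60&15(\ell+1)+20f_3+24f_5&20[p=3]\\
3&\PSL(2,7)&\ell\equiv3,5,6\ (7)&168&21(\ell+1)+56f_3+42f_4&56[p=3]+144[7\mid d]\\
4&A_6&\ell\equiv5,11,14\ (15)&360&45(\ell+1)+90f_4+144f_5&144[p=5]\\
5&M_{10}&p=5,\ h\text{ odd}&720&45(\ell+1)+1044&144\\
6&A_7&p=5,\ h\text{ odd}&2520&105(\ell+1)+1764&504+2160[7\mid d]\\
7&\text{Hessian}&\ell\equiv2\ (3)&36&9(\ell+1)+18f_4&0\\
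8&\text{Hessian}&\ell\equiv2\ (3)&72&9(\ell+1)+54f_4&0\\
9&\text{Hessian}&\ell\equiv2\ (3)&216&33(\ell+1)+54f_4&144[9\nmid\ell+1]\\
10&\text{Hessian}&p=2,\ h\text{ odd}&36&27&9(\ell+1)+18
\end{array}$$}
In addition there are $\PGU(3,r)$ and $\PSU(3,r)$, for $\ell=r^j$ with $j$ odd. With $\kappa\mid\gcd(3,r+1)$ and $a=(r+1)/\kappa$, they give
\begin{align*}
|G|&=ar^3(r^3+1)(r-1),\\
\Delta&=r^2(r^2-r+1)(a-1)(\ell+r^2)+r^6-1+ar^3(r^3+1)(r-2),\\
\Theta&=(r^3+1)\bigl((\ell+1)(r-1)+r^3-r\bigr)+[3\nmid j]\,r^3(r+1)(r^2-1)\Bigl(\gcd\bigl(\tfrac{r^2-r+1}\kappa,d\bigr)-1\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
The groups in rows 1--3 lift isomorphically to $\SL(3,\K)$. For $\ell\equiv2\pmod3$ all the others contain $(\ZZ/3)^2$, so for them $3\nmid e$.

A homology is conjugate to no other power of itself. It follows that in rows 1--4 and 6--8 the only homologies are the involutions. The $360$ elements of $M_{10}\setminus A_6$ have order $4$ or $8$, and fix two points each because $\ell\equiv5\pmod8$. There are no elations in rows 1--9, since each $p$-element preserves a conic or permutes a triangle cyclically. Outside row 9, the elements of order $3$ lie in $\PSU(3,\ell)$. So the only Singer elements there are those of order $7$, when $7\mid m$, and Lemma \ref{singer}(ii) applies to them.

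The group of order $216$ has $144$ elements outside its subgroup of order $72$. These are $24$ homologies of order $3$, $48$ other elements of order $3$, and $72$ elements of order $6$ which are not homologies. Their determinant is a primitive cube root of unity times a cube. Hence the $48$ elements are Singer elements exactly when $9\nmid\ell+1$. The table now follows from Section \ref{s2} by counting the elements of each order.

A unitary subfield group contains $(r^3+1)(r-1)$ elations and $(r^3+1)(r^3-r)$ other non-trivial $p$-elements. It has $r^2(r^2-r+1)(a-1)$ homologies. Each commutes with $r^2-1$ elations, and the products are the remaining elements of order divisible by $p$. There are $\frac12ar^3(r^3+1)(r-2)$ elements with two fixed points. Finally, the $r^3(r+1)(r^2-1)/3$ Singer groups of $\PGU(3,r)$ meet $G$ in groups of order $(r^2-r+1)/\kappa$. If $3\nmid j$, their fixed points remain non-rational, and Lemma \ref{singer} applies. If $3\mid j$, their eigenvalues are distinct and lie in $\mu_{r^3+1}\subseteq\mu_{\ell+1}$, so they fix no point of $\cH$. Summing gives the formulas.
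\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Curves $\cX/L$ covered by the Hermitian curve}\label{herm}

We now prove Theorem \ref{cover}. The first lemma is the vector bundle argument of Reider and Lazarsfeld \cite{La}, which on the plane works in every characteristic. Its use for maps to curves of positive genus is close to \cite{SV}. Degree counts along the tangent lines of $\cH_q$ are also used in \cite{MW}, to show that coverings of small degree are Galois. The degree of a rational function on $\PP^2$ is the degree of its numerator in lowest terms.

\begin{lemma}\label{ext}
Let $C$ be a non-singular plane curve of degree $D\ge6$, and $u\in\K(C)$ a function of degree $n<2D^2/9$. Then $u$ extends uniquely to a function $\tilde u$ on $\PP^2$ of degree $k<D/3$, and $k(D-k)\le n$. A relation $u=u_1+u_2$ or $u=u_1u_2$ among three such functions also holds for their extensions.
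\end{lemma}

\begin{proof}
The sections $1,u$ give a surjection $\mathcal O_{\PP^2}^2\to\mathcal O_C((u)_\infty)$. Its kernel $\mathcal F$ is a rank two bundle with $c_1=-D$ and $c_2=n$. For $j=\lceil D/2\rceil-1$, Riemann--Roch gives $\chi(\mathcal F(j))=1-n+j(D-j)>0$. The space $H^2(\mathcal F(j))$ is dual to $H^0(\mathcal F(D-j-3))$, and $D-j-3<j$. Hence $H^0(\mathcal F(j))\ne0$.

Take the least $k$ with $H^0(\mathcal F(k))\ne0$. A non-zero section vanishes at finitely many points, so $n-k(D-k)=c_2(\mathcal F(k))\ge0$. As $k<D/2$, this forces $k<D/3$. The section is a pair of forms of degree $k$ whose quotient on $C$ is $-u$. The other assertions hold because no non-zero form of degree less than $D$ vanishes on $C$.
\end{proof}

Put $\cY=\cX/L$ and $K=2g_L-2$, and let $\gamma$ be the genus of $\cH/G$. The cyclic covering $\cY\to\cH/G$ has degree $e$. It is totally ramified over the images of the rational points, so
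\begin{equation}\label{lower}
K\ge e(2\gamma-2)+(e-1)(q+1)/|G|.
\end{equation}
Suppose that a non-singular plane curve $C$ of degree $D$ covers $\cY$. After replacing $C$ by a Frobenius twist, which does not change $\cH_q$, the covering is separable. Its degree $\delta$ then satisfies $\delta K\le D(D-3)$.

\begin{proof}[Proof of Theorem \ref{cover}{\rm(i)}]
Here $e\ge3$ and $\gamma\ge1$. A branch point of $\cH\to\cH/G$ contributes at least $|G|/2$ to the degree of the different. So the Hurwitz formula gives $|G|\max(2\gamma-2,\frac12)\le\ell^2-\ell-2$. Since $q+1>(\ell+1)(\ell^2-\ell-2)$, inequality \eqref{lower} yields
$$K>\tfrac23e(\ell+1)\max(2\gamma-2,\tfrac12)\ge9e(3\gamma+1).$$
Let $B$ be an effective divisor of degree $3\gamma+1$ on $\cH/G$. The functions in $\mathcal L(2B)$ have degree at most $\delta e(6\gamma+2)<2D^2/9$ on $C$. By Lemma \ref{ext}, extension to $\PP^2$ is linear on $\mathcal L(2B)$ and respects products of two elements of $\mathcal L(B)$. The system $|B|$ embeds $\cH/G$ as an intersection of quadrics \cite{Mu}. So the extensions of a basis of $\mathcal L(B)$ define a non-constant rational map $\PP^2\to\cH/G$. This is impossible for $\gamma\ge1$.
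\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}{\rm(ii)}]
For the lower bound, let $L$ consist of the maps $(x,y,z)\mapsto(\zeta x,\zeta^2y+c,\zeta z)$ with $\zeta\in\F_\ell^*$ and $c^\ell+c=0$. Its fixed field is generated by $t=x^{\ell-1}$ and $w=z/x$, which satisfy $w^m=t^{-\ell}(t^{\ell+1}-1)$. This Kummer covering has $\ell+3$ branch points, all totally ramified, so its genus is $(q-\ell)/2$. It is covered by the Hermitian curve $Y^{q+1}=X^{q+1}-1$ through $t=X^m$, $w=Y^{\ell+1}/X^\ell$.

For the upper bound, let $C=\cH_q$. We may assume that $\ell$ is large and $K\ge q$. All implied constants are absolute. The idea is to compare two curves having contact of order $q$ with $\cY$. One comes from a tangent line of $\cH_q$ and is rational. The other comes from a plane section of the cone over $\cH$ and is not.

Since $K\ge q$, we have $e>1$. By (i), $\K(\cH)^G=\K(t)$ for some $t$. As $\cH$ has gonality $\ell$, we have $|G|\ge\ell$. Also $d|G|\le(q+1)(\ell^2-2)/K<\ell^2$. Hence $d\le\ell$ and $e\ge\ell-1$. From \eqref{lower} and $\delta K<q^2$ we get
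\begin{equation}\label{deltabound}
\delta e/|G|=O(q).
\end{equation}

\emph{Step 1: extension to the plane.} By Hilbert's Theorem 90 there is a homogeneous rational function $s\ne0$ of degree $-d$ on the cone over $\cH$ with $s\circ U=\psi(U)^{-1}s$ for $U\in\tilde G$. Then $w=Z^ds\in\K(\cY)$. The divisor of $s$ on $\cH$ is $t^*R$, for a $\mathbb Q$-divisor $R$ on $\PP^1$ of degree $-d(\ell+1)/|G|$. The coefficients of $R$ are integers outside the branch points of $t:\cH\to\PP^1$. By the Hurwitz formula there are $O(\ell^2/|G|)$ of these.

Put $J=\lceil\ell^{3/2}/d\rceil\ge2$. For $1\le j\le J$ and any $t_0\in\PP^1$, choose $r_j\in\K(t)$ with
$$\dv r_j=-\lfloor jR\rfloor-n_jt_0,\qquad n_j=-\deg\lfloor jR\rfloor=\frac{jd(\ell+1)+O(\ell^2)}{|G|}.$$
The pole divisor of $u_j=w^jr_j$ is at most the pullback of $n_jt_0$. So $u_j$ has degree at most $\delta en_j$ on $\cH_q$, and this is $O(q\ell^{5/2})$ by \eqref{deltabound}. By Lemma \ref{ext}, $\tilde u_j$ has degree $k_j=O(\ell^{5/2})$. Since $ed(\ell+1)=q+1$,
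\begin{equation}\label{kJ}
k_J\le\frac{\delta en_J}{q+1-k_J}\le\bigl(1+O(\ell^{-1/2})\bigr)\frac{J\delta}{|G|}.
\end{equation}

The function $t$ has degree $\delta e=O(q\ell^2)$ on $\cH_q$, so it has an extension $T$ of degree $O(\delta e/q)$. The quotient $u_{j+1}/(u_ju_1)$ is a function $\varrho(t)$ of degree $O(q\ell^{5/2})$ on $\cH_q$, whichever points $t_0$ are used for the three factors. Hence $\varrho(T)$ has degree $O(\ell^{5/2})$. The functions $\tilde u_{j+1}$ and $\tilde u_j\tilde u_1\varrho(T)$ have degree $O(\ell^{5/2})$ and agree on $\cH_q$, so they are equal. Fix one choice of $r_1$ and put $W=\tilde u_1/r_1(T)$. By induction,
\begin{equation}\label{power}
\tilde u_J=W^Jr_J(T)\qquad\text{for every choice of }t_0.
\end{equation}

\emph{Step 2: contact of order $q$.} Let $Q=(x_0,y_0,z_0)$ be a general point of $\cX$, and let $P\in\cH_q$ have the same image in $\cY$. Let $l$ be the linear form corresponding to $(y+y_0^q-x_0^qx)/z_0^q$. By \eqref{surface}, $Z-l$ vanishes on $\cX$ to order at least $q$ at $Q$. Put $v=l^ds\in\K(\cH)$ and
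$$F(t,S)=\prod_{\sigma\in G}(S-v\circ\sigma)=\sum_ic_i(t)S^{|G|-i}.$$
Since $\dv(v\circ\sigma)\ge t^*R$, we have $\dv c_i\ge iR$. The function $F(t,w)$ has the factor $w-v=s(Z^d-l^d)$, and its other factors are regular at $Q$. As $\cX\to\cY$ is unramified at $Q$, the function $F(t,w)$ vanishes on $\cH_q$ to order at least $q$ at $P$.

By generality, $T$ and $W$ are regular at $P$, with $W(P)\ne0$ and $T(P)$ outside the support of $R$, and $t$ is unramified at $P$. The tangent line $\mathcal T$ to $\cH_q$ at $P$ has contact of order at least $q$. So $T$ is non-constant on $\mathcal T$, and $F(T,W)$ vanishes on $\mathcal T$ to order at least $q$ at $P$.

As $Q$ varies, the lines $l=0$ form an irreducible non-linear curve in the dual plane. So the general one is fixed by no non-trivial element of $G$. Hence $v$ has $|G|$ conjugates, $\K(\cH)=\K(t,v)$, and $F$ is the minimal polynomial of $v$. If $F(T,W)$ vanished identically on $\mathcal T$, then $\K(\cH)$ would embed in $\K(\mathcal T)$, contrary to L\"uroth's theorem.

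\emph{Step 3: counting zeros on $\mathcal T$.} Let $E=\dv W-T^*R$ on $\mathcal T$, with positive part $E^+$. Each term $c_i(T)W^{|G|-i}$ has divisor at least $|G|(\dv W-E^+)$. The point $P$ is not in the support of this divisor, so
$$\dv F(T,W)\ge qP+|G|(\dv W-E^+).$$
Taking degrees gives $q\le|G|\deg E^+$.

Now choose $t_0$ outside the image under $T$ of the support of $E$. By \eqref{power}, the divisor of $\tilde u_J$ on $\mathcal T$ is at least $JE-n_JT^*t_0$. So its divisor of zeros is at least $JE^+$, and $J\deg E^+\le k_J$. With \eqref{kJ} this gives $q\le(1+O(\ell^{-1/2}))\delta$. Therefore $K<q^2/\delta\le q+O(\ell^{5/2})$.
\end{proof}

\section{The case $\ell=5$}\label{five}

For $\ell=5$, formula \eqref{genus} reads $g_L=1+(e(144-\Theta)-126-\Delta)/(2|G|)$, with $e\in\{1,3,7,21\}$. Theorem \ref{main} gives exactly $74$ genera of quotients of the GK curve over $\F_{5^6}$. Each is listed with the first theorem that provides it.

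\begin{center}
\begin{tabular}{|c|p{0.75\textwidth}|}\hline
Theorem&$g_L$\\\hline
\ref{thA}&0, 1, 2, 3, 4, 6, 7, 9, 10, 12, 14, 18, 19, 20, 21, 24, 30, 36, 38, 40, 42, 55, 60, 70, 72, 76, 86, 110, 120, 140, 146, 154, 181, 220, 240, 282, 362, 442, 724, 1450\\\hline
\ref{thB}&15, 22, 43, 51, 52, 61, 63, 64, 66, 69, 141, 148, 199, 208, 477, 484\\\hline
\ref{thC}&13, 25, 37, 50, 73, 114, 121, 241\\\hline
\ref{thD}&26, 27, 48, 54, 74, 90, 109, 180, 242, 361\\\hline
\end{tabular}
\end{center}

The table in the arXiv version of \cite{FG} has $32$ entries, of which $28$ appear here. The other four, namely $5$, $77$, $221$ and $725$, come from a formula for groups with $|G|=2$. An involution of $\PGU(3,5)$ is a homology, so $\Delta=6$, and the correct values are $4$, $76$, $220$ and $724$. The values $99$ and $285$, listed for $\F_{5^6}$ in the arXiv version of \cite{ABB}, are not genera of quotients of $\cX$ either.

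\end{document}
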